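\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{example}[lemma]{Example}

\newcommand{\IR}{{\mathbb R}}
\newcommand{\IZ}{{\mathbb Z}}
\newcommand{\IN}{{\mathbb N}}
\newcommand{\cS}{{\mathcal S}}

\begin{document}
\title{Singmaster's Problem for Eulerian Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that an integer $t$ occurs
$O(\log\log t\cdot\log\log\log t)$ times in the triangle of Eulerian
numbers. The bound available before was $O(\log t/\log\log t)$.
In a wide central region of the triangle we obtain
$O((\log\log\log t)^3)$, and near each edge there is at most one
occurrence. The proof combines a congruence for quotients of factorials
with a uniform count of rational points that lie very close to an
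exponential curve. Whether the number of occurrences is bounded remains open.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:intro}

Singmaster \cite{Singmaster} conjectured that an integer $t\ge 2$ occurs
a bounded number of times in Pascal's triangle, and he proved the bound
$O(\log t)$. Abbott, Erd\H{o}s, and Hanson \cite{AEH} saved a factor
$\log\log t$. Kane went further.

\begin{theorem}[Kane \cite{Kane}]
As $t\rightarrow\infty$, the number of pairs $(n,m)$ with $\binom nm=t$ is
\[
O\left(\frac{\log t\cdot\log\log\log t}{(\log\log t)^3}\right).
\]
\end{theorem}

Matom\"aki, Radziwi\l\l, Shao, Tao, and Ter\"av\"ainen \cite{MRSTT}
proved the conjecture in the interior of the triangle. The same question
has been studied for other classical arrays. Bazs\'o, Mez\H{o}, Pint\'er,
and Tengely \cite{BMPT} obtained $O(\log t/\log\log t)$ for Stirling
numbers of both kinds. Clark \cite{Clark} proved a general theorem that
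contains Singmaster's bound and also applies to the Narayana numbers and
the Eulerian numbers.

This paper is about the Eulerian numbers. For $1\le m\le n$ let $A(n,m)$
be the number of permutations of $\{1,\ldots,n\}$ with exactly $m-1$
descents. The first rows are
\[
1;\qquad 1,1;\qquad 1,4,1;\qquad 1,11,11,1;\qquad 1,26,66,26,1.
\]
For an integer $t\ge 2$ we put
\[
N(t)=\#\{(n,m): 1\le m\le n \text{ and } A(n,m)=t\}.
\]
Monotonicity arguments of the kind used by Singmaster and Clark give
$N(t)=O(\log t/\log\log t)$, see the remark after Lemma \ref{lem:size}.
We know of no better bound in the literature. Our main result replaces
the logarithm of $t$ by little more than its double logarithm.

\begin{theorem}
\label{thm:main}
There is an absolute constant $c>0$ such that
\[
N(t)\le c\,\log\log t\cdot\log\log\log t
\]
for all integers $t\ge 100$.
\end{theorem}

The full analogue of Singmaster's conjecture would say that $N(t)$ is
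bounded. We do not prove this. But we obtain much smaller bounds than
the one above in most of the triangle. The rows are symmetric and their
end points equal $1$. So $N(t)\le 2\#\cS(t)$, where
\[
\cS(t)=\{(n,m): 2\le m\le (n+1)/2 \text{ and } A(n,m)=t\}.
\]
We sort the elements of $\cS(t)$ by the ratio $n/m$, which is about $2$
at the center of a row and large near the edge.

\begin{theorem}
\label{thm:center}
There is an absolute constant $c>0$ such that if $t\ge 100$ and
$1\le\Lambda\le(\log\log t)^4$, then
\[
\#\{(n,m)\in\cS(t): n/m\le\Lambda\}
\le c\left(\log\log\log t+\frac{\Lambda}{\log\log t}\right)(\log\log\log t)^2.
\]
\end{theorem}

We will see that $\log n\le 2\log\log t$ on $\cS(t)$ for large $t$. So
only $O((\log\log\log t)^3)$ elements of $\cS(t)$ satisfy $m\ge n/\log n$.

\begin{theorem}
\label{thm:edge}
\begin{enumerate}
\item[(i)] For every $\epsilon>0$ there is $c=c(\epsilon)\ge 1$ such that
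\[
\#\left\{(n,m)\in\cS(t): \frac nm\ge c\,\frac{(\log\log t)^2}{\log\log\log t}\right\}
\le c\,(\log\log t)^\epsilon
\]
for all $t\ge 100$.
\item[(ii)] There is an absolute constant $c\ge 1$ such that for all
$t\ge 100$ at most one $(n,m)\in\cS(t)$ satisfies
$n/m\ge c\,(\log\log t)^3$.
\end{enumerate}
\end{theorem}

In the range of Theorem \ref{thm:edge} the quotient $A(n,m)/m^n$ is very
close to $1$. This fact alone cannot imply the theorem.

\begin{example}
\label{ex:powers}
Let $k=\mathrm{lcm}(1,\ldots,J)$ and $t=2^k$. The Prime Number Theorem
gives $J\sim\log k\sim\log\log t$ as $J\rightarrow\infty$. The $J$ pairs
$(n,m)=(k/j,2^j)$ with $1\le j\le J$ all satisfy $m^n=t$, and
$n/m\ge e^{J/4}$ if $J$ is large. So both parts of Theorem \ref{thm:edge}
fail if $A(n,m)$ is replaced by $m^n$.
\end{example}

We will therefore use both that $A(n,m)$ is close to $m^n$ and that it is
not too close. An element of $\cS(t)$ with large $n/m$ gives a rational
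point $(1/n,m)$ near the curve $y=t^x$. The following counting result
handles such points. It is uniform in the curve.

\begin{theorem}
\label{thm:count}
Let $\alpha\ge 1$ and $E\ge 16$ be real numbers, let $H\ge E$ be an
integer, and set $D=\lceil 144\log H/\log E\rceil$. Let $\Sigma$ be a set
of points $(x,y)$, where $x\in[0,1]$ is rational with denominator at most
$H$ and $y\in\{1,\ldots,H\}$. Suppose that
\[
|\log y-\alpha x|\le H^{-8D}\quad\text{and}\quad |\log y-\log y'|\le 1/E
\]
for all $(x,y),(x',y')\in\Sigma$. Then $\#\Sigma<D^2$.
\end{theorem}

The proof of Theorem \ref{thm:count} is an instance of Schneider's method
from transcendence theory, and its ingredients are known. The auxiliary
function has small, rather than vanishing, Taylor coefficients. This
device appears in work of Waldschmidt \cite{Waldschmidt}. Wilkie
\cite{Wilkie} used it to count rational points on definable sets, and
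Habegger \cite{Habegger} used it to count rational points near such sets.
The zero estimate is Nesterenko's argument from \cite{LMN}. We give the
details, as the explicit dependence on $H$ and $E$ is important for us.

To deduce Theorem \ref{thm:edge}(i) we combine several points $(1/n,m)$
using the group law $(x,y)*(x',y')=(x+x',yy')$. Their distances to the
curve have different orders of magnitude. So the combinations are
pairwise distinct, and many of them must fall into a short arc. Treating
many solutions at once goes back at least to Loxton's work \cite{Loxton}
on perfect powers in short intervals. Part (ii) follows from Baker's
theory of linear forms in logarithms.

Theorem \ref{thm:center} needs a different idea. Congruences for Eulerian
numbers are classical, see Carlitz and Riordan \cite{CR}. A simple one
shows that if $t$ occurs in two nearby rows $n<n'$, then $(n'+1)!/(n+1)!$
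is congruent to $1$ modulo all primes in a long interval. One such
quotient is too large for this to be a strong restriction. But given
several occurrences, the pigeonhole principle yields two products of such
quotients that nearly cancel, as in Chebyshev's ratios of factorials.
What remains is too small to satisfy the congruence.

Here is an application of Theorem \ref{thm:center}.

\begin{corollary}
\label{cor:distinct}
There is an absolute constant $c>0$ such that for all $R\ge 100$ the
first $R$ rows of the Eulerian triangle contain at least
$cR^2/(\log\log R)^3$ distinct integers.
\end{corollary}

Section \ref{sec:notation} fixes notation and states the two results from
number theory that we quote. Section \ref{sec:size} contains estimates for
$A(n,m)$. In Section \ref{sec:congruence} we use the congruence to bound
the number of occurrences in a short range. Theorem \ref{thm:count} is
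proved in Section \ref{sec:auxiliary}, the remaining theorems in Section
\ref{sec:proofs}, and the corollary in Section \ref{sec:app}.

\section{Notation and Quoted Results}
\label{sec:notation}

We write $\IN=\{1,2,\ldots\}$ and set $A(n,m)=0$ unless $1\le m\le n$.
The following identities are standard, see Chapter 1 of \cite{Petersen}:
\begin{gather}
\label{eq:recurrence}
A(n,m)=mA(n-1,m)+(n-m+1)A(n-1,m-1)\quad\text{for } n\ge 2,\\
\label{eq:symmetry}
A(n,m)=A(n,n+1-m),\qquad \sum_{m=1}^n A(n,m)=n!,\\
\label{eq:genfun}
A_n(X):=\sum_{m=1}^n A(n,m)X^m=(1-X)^{n+1}\sum_{j\ge 1}j^nX^j.
\end{gather}
Comparing coefficients in (\ref{eq:genfun}) gives
\begin{equation}
\label{eq:explicit}
A(n,m)=\sum_{j=0}^{m-1}(-1)^j\binom{n+1}{j}(m-j)^n.
\end{equation}

Throughout the paper we abbreviate
\[
L=\log t\quad\text{and}\quad \ell=\log L=\log\log t.
\]
We say that $t$ is \emph{large} if it exceeds a suitable absolute
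constant. The \emph{ratio} and the \emph{defect} of $(n,m)\in\cS(t)$ are
\[
\lambda=\frac nm\quad\text{and}\quad \delta=\log m-\frac Ln.
\]
Indices and primes are inherited, so $\lambda'$ and $\delta'$ belong to
$(n',m')$.

The first quoted result is the Prime Number Theorem with the classical
error term, Theorem 6.9 in \cite{MV}. It states that
$\sum_{p\le x}\log p=x+O(x\exp(-c\sqrt{\log x}))$ for $x\ge 2$, with an
absolute constant $c>0$. So this sum is $x+O(L/\ell^7)$ uniformly for
$0\le x\le 3L$. For large $t$ we conclude
\begin{equation}
\label{eq:pnt}
\sum_{a<p\le b}\log p\ge\frac23(b-a)
\quad\text{if}\quad 0\le a<b\le 3L\quad\text{and}\quad b-a\ge\frac{L}{24\ell^6}.
\end{equation}

The second is a special case of the theorem of Baker and W\"ustholz
\cite{BW}. There is an absolute constant $c_0>0$ with the following
property. If $a,a',b,b',B$ are integers with $2\le a,a'\le B$ and
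$1\le b,b'\le B$, and if $a^b\ne {a'}^{b'}$, then
\begin{equation}
\label{eq:baker}
|b\log a-b'\log a'|\ge\exp\left(-c_0(\log B)^3\right).
\end{equation}

\section{The Size of Eulerian Numbers}
\label{sec:size}

We start with monotonicity.

\begin{lemma}
\label{lem:monotone}
\begin{enumerate}
\item[(i)] If $1\le m\le (n+1)/2$, then $A(n,m-1)<A(n,m)$.
\item[(ii)] Distinct elements $(n,m),(n',m')$ of $\cS(t)$ have $n\ne n'$.
If $n<n'$, then $m>m'$ and $\lambda<\lambda'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\Delta(n,m)=A(n,m)-A(n,m-1)$, so that $\Delta(n,1)=1$. For $m\ge 2$
the recurrence (\ref{eq:recurrence}) yields
\[
\Delta(n,m)=m\Delta(n-1,m)+(n-m+2)\Delta(n-1,m-1).
\]
We use induction on $n$. If $2\le m\le(n+1)/2$, then the second term is
positive. The first is positive if $m\le n/2$, and it vanishes by
(\ref{eq:symmetry}) if $m=(n+1)/2$. This proves (i) and the first claim
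in (ii).

Suppose $n<n'$ and $m\le m'$. Then $A(n,m)<A(n',m)\le A(n',m')$ by
(\ref{eq:recurrence}) and (i), which is impossible. So $m>m'$, and
$\lambda<\lambda'$ follows.
\end{proof}

\begin{lemma}
\label{lem:size}
If $(n,m)\in\cS(t)$, then
\begin{equation}
\label{eq:crude}
2^{n-1}\le t\quad\text{and}\quad L\le n\log m\le L+3m.
\end{equation}
In particular $\cS(t)$ is finite, and for large $t$ we have
\begin{equation}
\label{eq:nrange}
\frac{L}{2\ell}\le n\le 2L.
\end{equation}
\end{lemma}
\begin{proof}
Note that $n\ge 3$. Lemma \ref{lem:monotone}(i) and (\ref{eq:recurrence})
give $t\ge A(n,2)\ge 2^{n-3}A(3,2)=2^{n-1}$.

The series $(1-X)^{-n-1}$ has non-negative coefficients and constant term
$1$. So (\ref{eq:genfun}) implies $A(n,m)\le m^n$. In the other
direction, $A(2m-1,m)$ is the largest of $2m-1$ numbers with sum
$(2m-1)!$. Hence
\[
A(2m-1,m)\ge(2m-2)!\ge\left(\frac{2m-2}{e}\right)^{2m-2}
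\ge\left(\frac me\right)^{2m-2}.
\]
From (\ref{eq:recurrence}) we get
$A(n,m)\ge m^{n-2m+1}A(2m-1,m)\ge m^{n-1}e^{-2m}\ge m^ne^{-3m}$.
This proves (\ref{eq:crude}). For large $t$ it follows that $n\le 2L$,
and then that $L\le n\log n\le 2\ell n$.
\end{proof}

The proof shows $(2m-2)!\le t$. Distinct elements of $\cS(t)$ have
distinct $m$, so we recover the bound $N(t)=O(\log t/\log\log t)$.

If the ratio is large, then the defect is small and positive, and we can
locate it quite precisely.

\begin{lemma}
\label{lem:defect}
Let $t$ be large and let $(n,m)\in\cS(t)$ have ratio $\lambda\ge 2\ell$.
Then
\[
\frac12e^{-n/(m-1)}\le\delta\le 3e^{-\lambda}.
\]
\end{lemma}
\begin{proof}
Set $u=(n+1)(1-1/m)^n$. Then
\begin{equation}
\label{eq:ubound}
(n+1)e^{-n/(m-1)}\le u\le(n+1)e^{-\lambda},
\end{equation}
so $u\le 3L\cdot L^{-2}\le 1/4$. For $0\le j<m$, Bernoulli's inequality
$1-j/m\le(1-1/m)^j$ gives $\binom{n+1}{j}(1-j/m)^n\le u^j/j!$. We divide
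(\ref{eq:explicit}) by $m^n$ and find
\[
\left|\frac{t}{m^n}-(1-u)\right|\le e^u-1-u\le u^2\le\frac u4.
\]
Therefore $n\delta=-\log(t/m^n)$ lies in $[u/2,2u]$. The lemma follows
from (\ref{eq:ubound}), since $1\le(n+1)/n\le 4/3$.
\end{proof}

\section{Congruences and Quotients of Factorials}
\label{sec:congruence}

In this section we bound the number of elements of $\cS(t)$ whose ratios
lie in a short interval. The useful feature of the next congruence is
that its right-hand side does not involve $m$.

\begin{lemma}
\label{lem:congruence}
Let $1\le m\le(n+1)/2$ and let $p$ be a prime with $n+1-m\le p\le n$. Then
\[
A(n,m)\equiv(n+1-p)!\pmod p.
\]
\end{lemma}
\begin{proof}
Put $b=n+1-p$, so that $1\le b\le m\le p$. We have
$j^n\equiv j^b\pmod p$ for all $j\in\IN$. Thus (\ref{eq:genfun}) gives
\[
A_n(X)\equiv(1-X)^{p-1}A_b(X)\equiv(1+X+\cdots+X^{p-1})A_b(X)\pmod p.
\]
The coefficient of $X^m$ on the right is $\sum_{m-p<i\le m}A(b,i)$.
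This sum contains the whole $b$-th row, so it equals $b!$.
\end{proof}

For instance, $A(8,4)=15619$ is congruent to $4!$ modulo $5$ and to $2!$
modulo $7$.

\begin{proposition}[Spacing]
\label{prop:spacing}
Let $t$ be large, let $K\ge L/(4\ell^5)$, and let $M$ be the least
integer with $2^M\ge 2\ell$. Suppose that
$(n_0,m_0),\ldots,(n_M,m_M)\in\cS(t)$ satisfy $n_0<\cdots<n_M$ and
$m_i\ge K$ for all $i$. Then
\[
n_M-n_0\ge\frac{K}{21\log\ell}.
\]
\end{proposition}
\begin{proof}
Write $d=n_M-n_0$ and assume $d<K/(21\log\ell)$. In particular,
$d+1\le K/2$. Let $Q$ be the product of the primes in $(n_0-K/2,n_0]$.
By (\ref{eq:pnt}) we have
\begin{equation}
\label{eq:Qlarge}
\log Q\ge K/3.
\end{equation}
Let $p$ be a prime divisor of $Q$. For all $i$ we have
\[
K\le m_i\le\frac{n_i+1}{2}\le n_i+1-m_i\le n_0+d+1-K<p\le n_i.
\]
So $p>d$, and $(n_i+1-p)!$ is coprime to $p$. By Lemma
\ref{lem:congruence} each of these factorials is congruent to $t$ modulo
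$p$. For $1\le j\le M$ we set
\[
d_j=n_j-n_{j-1}\quad\text{and}\quad U_j=\frac{(n_j+1)!}{(n_{j-1}+1)!}.
\]
Subtracting $p$ from each of the $d_j$ factors of $U_j$ turns it into
$(n_j+1-p)!/(n_{j-1}+1-p)!$. Hence
\begin{equation}
\label{eq:Uone}
U_j\equiv 1\pmod Q.
\end{equation}

As $U_j>1$, we deduce $Q<U_j\le(3L)^{d_j}\le e^{2\ell d_j}$. Together
with (\ref{eq:Qlarge}) this gives
\begin{equation}
\label{eq:gap}
d\ge d_j\ge\frac{K}{6\ell}\ge\frac{L}{24\ell^6}.
\end{equation}
By (\ref{eq:pnt}) there is a prime in $(n_{j-1}+1,n_j+1]$. It divides
$U_j$ but none of $U_1,\ldots,U_{j-1}$. So $U_1,\ldots,U_M$ are
multiplicatively independent.

For $I\subseteq\{1,\ldots,M\}$ put $d_I=\sum_{j\in I}d_j$ and
$U_I=\prod_{j\in I}U_j$. The $2^M$ numbers $d_I$ lie in $[0,d]$, and
$2^M-1\ge\ell$. So there are subsets $I\ne J$ with
\[
0\le d_I-d_J\le d/\ell.
\]
We now remove most of $U_I$ and $U_J$ by multiplying both with the same
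rational number. For $T\in\{I,J\}$ define
\begin{equation}
\label{eq:defZ}
Z_T=\frac{d!}{d_1!\cdots d_M!}\cdot\frac{U_T}{d_J!}.
\end{equation}
Since $U_j=d_j!\binom{n_j+1}{d_j}$, we can also write
\[
Z_T=\frac{d_T!}{d_J!}\cdot\frac{d!}{d_T!\prod_{j\notin T}d_j!}\cdot
\prod_{j\in T}\binom{n_j+1}{d_j}.
\]
All three factors are positive integers. The first is at most
$d^{d/\ell}\le e^{2d}$, because $d\le 2L$. The second is a multinomial
coefficient with at most $M+1$ parts, so it is at most $(M+1)^d$. The
third is at most
\[
\prod_{j=1}^M\binom{n_j+1}{d_j}
\le\binom{\sum_{j=1}^M(n_j+1)}{d}
\le\left(\frac{3eML}{d}\right)^d\le(72eM\ell^6)^d,
\]
where we used (\ref{eq:gap}). As $M=O(\log\ell)$ and $t$ is large, we
conclude $1\le Z_T\le\ell^{7d}$.

Multiplicative independence gives $U_I\ne U_J$, and so $Z_I\ne Z_J$. On
the other hand, (\ref{eq:Uone}) and (\ref{eq:defZ}) show that $Q$ divides
$d_J!(Z_I-Z_J)$. All prime divisors of $Q$ exceed $d$, so $Q$ divides
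$Z_I-Z_J$. Thus $K/3\le\log Q\le 7d\log\ell$. This contradicts our
assumption on $d$.
\end{proof}

We restate this in terms of ratios.

\begin{proposition}
\label{prop:window}
There is an absolute constant $c_1>0$ with the following property. If $t$
is large and $1\le x\le\ell^4$, then at most $c_1(\log\ell)^2$ elements of
$\cS(t)$ have their ratio in $[x,x+\min\{x,\ell\}]$.
\end{proposition}
\begin{proof}
We may assume that there is such an element. Let $(n',m')$ be the one
with the largest first coordinate and put $K=m'$. As
$\lambda'\le 2\ell^4$, the bound (\ref{eq:nrange}) gives
$K\ge L/(4\ell^5)$. So $\log K\ge\ell/2$.

Let $(n,m)$ be any other such element. Lemma \ref{lem:monotone}(ii) gives
\[
1<\frac mK\le\frac{\lambda'}{\lambda}\le 2,
\quad\text{and hence}\quad
n\log\frac mK\le n\,\frac{\lambda'-\lambda}{\lambda}
=m(\lambda'-\lambda)\le 2K\ell.
\]
By (\ref{eq:crude}) we have $n'\log K\le L+3K\le n\log m+3K$. Therefore
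\[
(n'-n)\log K\le n\log\frac mK+3K\le 3K\ell,
\]
and so $n'-n\le 6K$.

Thus all the elements in question have $m\ge K$, and their first
coordinates are distinct and lie in an interval of length $6K$. We cover
this interval by at most $127\log\ell$ half-open intervals of length
$K/(21\log\ell)$. By Proposition \ref{prop:spacing} each of them accounts
for at most $M=O(\log\ell)$ elements.
\end{proof}

\section{The Auxiliary Polynomial}
\label{sec:auxiliary}

Here we prove Theorem \ref{thm:count}. We keep its notation and
hypotheses, and we may assume $\Sigma\ne\emptyset$. Observe that $H\ge 16$
and $D\ge 144$, so $8D^3\le H^D$. We set $\eta=H^{-8D}$ and
\[
\Sigma*\Sigma=\{(x+x',yy'):(x,y),(x',y')\in\Sigma\}.
\]

\begin{lemma}
\label{lem:auxiliary}
There is a non-zero $P\in\IZ[X,Y]$, of degree less than $D$ in each
variable, that vanishes on $\Sigma*\Sigma$.
\end{lemma}
\begin{proof}
If $(x,y)\in\Sigma*\Sigma$, then $x\in[0,2]$ has denominator at most
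$H^2$, the number $y$ is a positive integer at most $H^2$, and
$|\log y-\alpha x|\le 2\eta$. Fix $(x_0,y_0)\in\Sigma*\Sigma$. For
$0\le i,j<D$ consider the entire function
\[
\phi_{ij}(w)=(x_0+w/\alpha)^i(y_0e^w)^j.
\]
On the complex disc $|w|\le 1$ its modulus is at most
$(3eH^2)^D\le H^{3D}$. Its Taylor coefficients at $0$ are real, and by
Cauchy's inequality they satisfy the same bound.

Let $R=\lfloor D^2/8\rfloor\ge D^2/9$. There are $(H^D+1)^{D^2}$ linear
combinations of the $\phi_{ij}$ with coefficients in $\{0,\ldots,H^D\}$.
Their Taylor coefficients lie in $[-D^2H^{4D},D^2H^{4D}]$. This interval
is a union of $2D^2H^{7D}\le H^{8D}$ intervals of length $H^{-3D}$. Since
$H^{8DR}<(H^D+1)^{D^2}$, two different coefficient vectors give functions
whose first $R$ Taylor coefficients differ by at most $H^{-3D}$. We
subtract them. This yields a non-zero
$P=\sum_{i,j}p_{ij}X^iY^j\in\IZ[X,Y]$ with $|p_{ij}|\le H^D$ such that
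\[
F(w)=\sum_{i,j}p_{ij}\phi_{ij}(w)=\sum_{k\ge 0}f_kw^k
\]
satisfies $|f_k|\le H^{-3D}$ for $k<R$, and $|f_k|\le H^{5D}$ for all $k$.

Now let $(x,y)\in\Sigma*\Sigma$ and put
\[
w=\alpha(x-x_0)\quad\text{and}\quad\theta=\log(y/y_0)-w.
\]
Then $|\theta|\le 4\eta$ and
$|w|\le 2/E+4\eta\le 3/E\le E^{-1/2}\le 1/4$. The choice of $D$ ensures
$E^{R/2}\ge E^{D^2/18}\ge H^{8D}$. Therefore
\[
|F(w)|\le 2H^{-3D}+2H^{5D}E^{-R/2}\le 4H^{-3D}.
\]
Moreover, $x^iy^j=\phi_{ij}(w)e^{j\theta}$ and $|e^{j\theta}-1|\le 8D\eta$.
It follows that
\[
|P(x,y)-F(w)|\le 8D^3H^{4D}\eta\le H^{-3D}.
\]
So $|P(x,y)|\le 5H^{-3D}<H^{-2D}$. But $P(x,y)$ is a rational number with
denominator at most $H^{2D}$. Hence it is zero.
\end{proof}

The points of $\Sigma*\Sigma$ need not lie on the curve $y=e^{\alpha x}$.
This causes no difficulty, because the zero estimate below is purely
algebraic.

\begin{proof}[Proof of Theorem \ref{thm:count}]
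Let $(x,y),(x',y')\in\Sigma$. If $x=x'$, then
$|\log y-\log y'|\le 2\eta<1/H$, and so $y=y'$. If $y=y'$, then
$|x-x'|\le 2\eta/\alpha<H^{-2}$, and so $x=x'$. Thus distinct points of
$\Sigma$ differ in both coordinates.

Suppose $\#\Sigma\ge D^2$. We write the polynomial from Lemma
\ref{lem:auxiliary} as $P=\sum_{k=1}^rP_k(X)Y^{j_k}$, with
$1\le r\le D$, distinct exponents $j_k$, and all $P_k\ne 0$. Choose
distinct points $(x_1,y_1),\ldots,(x_r,y_r)\in\Sigma$ and define
\[
G(X)=\det\left(P_k(X+x_h)\,y_h^{j_k}\right)_{1\le h,k\le r}.
\]
The degree of $G$ is at most $g=\sum_k\deg P_k<D^2$. The coefficient of
$X^g$ is the product of the leading coefficients of the $P_k$ and of
$\det(y_h^{j_k})_{h,k}$. The last determinant is non-zero. Indeed, by
Descartes' rule a non-zero real polynomial with at most $r$ terms has
fewer than $r$ positive roots. So $G\ne 0$.

For every $(x,y)\in\Sigma$ and every $h$ we have
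\[
\sum_{k=1}^rP_k(x+x_h)\,y_h^{j_k}\,y^{j_k}=P(x+x_h,yy_h)=0.
\]
The vector $(y^{j_k})_k$ is non-zero, so $G(x)=0$. Hence $G$ has at least
$D^2$ distinct roots, a contradiction.
\end{proof}

\section{Proofs of Theorems \ref{thm:main}, \ref{thm:center}, and \ref{thm:edge}}
\label{sec:proofs}

By Lemma \ref{lem:size}, finitely many values of $t$ involve only
finitely many pairs $(n,m)$. They are covered by enlarging the constants.
So we may assume below that $t$ is large, and in Theorem
\ref{thm:edge}(i) that it is large in terms of $\epsilon$.

\begin{proof}[Proof of Theorem \ref{thm:center}]
Put $x_0=1$ and $x_{k+1}=x_k+\min\{x_k,\ell\}$. This sequence doubles
until it reaches $\ell$, and afterwards it grows by $\ell$ at each step.
So $[1,\Lambda]$ is covered by $O(\log\ell+\Lambda/\ell)$ intervals
$[x_k,x_{k+1}]$ with $x_k\le\Lambda\le\ell^4$. We apply Proposition
\ref{prop:window} to each of them.
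\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:edge}]
We begin with (ii). Suppose that $(n,m),(n',m')\in\cS(t)$ satisfy $n<n'$
and $\lambda\ge(8c_0+2)\ell^3$, with $c_0$ as in (\ref{eq:baker}). Then
$m>m'$ and $\lambda'>\lambda$. By Lemma \ref{lem:defect} and
(\ref{eq:nrange}), both $n\delta$ and $n'\delta'$ lie in
$(0,6Le^{-\lambda}]$. Hence
\begin{equation}
\label{eq:twologs}
|n\log m-n'\log m'|=|n\delta-n'\delta'|\le 6Le^{-\lambda}<\exp(-8c_0\ell^3).
\end{equation}
We apply (\ref{eq:baker}) with $B=n'$, noting that $\log B\le 2\ell$. It
shows that $m^n={m'}^{n'}$, and so $n\delta=n'\delta'$.

Thus $m$ and $m'$ are distinct powers of one integer. This implies
$m\ge 2m'\ge 4$. So $\lambda'\ge 2\lambda$ and $n/(m-1)\le 4\lambda/3$.
Lemma \ref{lem:defect} and $n\ge 3$ now give
\[
e^{-4\lambda/3}\le n\delta=n'\delta'\le 6Le^{-2\lambda}.
\]
This means $e^{2\lambda/3}\le 6e^\ell$, which is false. Part (ii) follows.

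For (i) we fix an integer $s>4/\epsilon$ and set
\[
\Lambda=5000s^2\frac{\ell^2}{\log\ell}.
\]
By (ii), at most one element of $\cS(t)$ has ratio greater than $\ell^4$.
Let $\cS'$ be the set of elements with ratio in $[\Lambda,\ell^4]$.

We select $(n_1,m_1),\ldots,(n_k,m_k)\in\cS'$ greedily, in increasing
order of the ratio, subject to $\lambda_{i+1}\ge\lambda_i+4$. Then the
ratio of every element of $\cS'$ lies in some $[\lambda_i,\lambda_i+4)$.
Proposition \ref{prop:window} gives
\begin{equation}
\label{eq:thinning}
\#\cS'\le c_1(\log\ell)^2k.
\end{equation}

By (\ref{eq:nrange}) we have $m_i-1\ge L/(2\ell^5)-1\ge\lambda_i$, and so
$n_i/(m_i-1)\le\lambda_i+1$. Lemma \ref{lem:defect} yields
\[
0<\delta_i\le 3e^{-\Lambda}\quad\text{and}\quad
\frac{\delta_{i+1}}{\delta_i}
\le\frac{3e^{-\lambda_i-4}}{\frac12e^{-\lambda_i-1}}=6e^{-3}<\frac12.
\]
So each $\delta_i$ exceeds the sum of all later ones. Consequently,
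different subsets of $\{\delta_1,\ldots,\delta_k\}$ have different sums.

For each $I\subseteq\{1,\ldots,k\}$ with $\#I=s$ we define
\[
x_I=\sum_{i\in I}\frac1{n_i}\quad\text{and}\quad y_I=\prod_{i\in I}m_i.
\]
Then $\log y_I-Lx_I=\sum_{i\in I}\delta_i$. Hence the $\binom ks$ points
$(x_I,y_I)$ are pairwise distinct. This is the step that fails in Example
\ref{ex:powers}.

We apply Theorem \ref{thm:count} with $\alpha=L$, $E=\ell$, and
$H=\lceil 2L\rceil^s$. By (\ref{eq:nrange}) we have $x_I\in[0,1]$, and
both $y_I$ and the denominator of $x_I$ are at most $H$. Furthermore,
$\log H\le 2s\ell$ and $D\le 300s\ell/\log\ell$. So
$8D\log H\le 4800s^2\ell^2/\log\ell$, and therefore
\[
|\log y_I-Lx_I|\le 3se^{-\Lambda}\le H^{-8D}.
\]
The numbers $\log y_I$ lie in $[0,2s\ell]$. We cover this range by at
most $2s\ell^2+1$ intervals of length $1/\ell$ and use the theorem on
each of them. As $t$ is large in terms of $s$, we find
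\[
\binom ks\le(2s\ell^2+1)\left(\frac{300s\ell}{\log\ell}\right)^2\le\ell^4.
\]
If $k\ge s$, then $\binom ks\ge(k/s)^s$. So $k\le s\ell^{4/s}$ in any
case. By (\ref{eq:thinning}), the number of elements of $\cS(t)$ with
ratio at least $\Lambda$ is at most
$c_1s\ell^{4/s}(\log\ell)^2+1\le\ell^\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $c$ be the constant in Theorem \ref{thm:edge}(i) for $\epsilon=1$ and
put $\Lambda=c\ell^2/\log\ell$. For large $t$ we have
$1\le\Lambda\le\ell^4$. At most $c\ell$ elements of $\cS(t)$ have ratio at
least $\Lambda$. By Theorem \ref{thm:center}, the number of the other
elements is
\[
O\left(\left(\log\ell+\frac{\ell}{\log\ell}\right)(\log\ell)^2\right)
=O(\ell\log\ell).
\]
The theorem follows from $N(t)\le 2\#\cS(t)$.
\end{proof}

The main contribution to this bound comes from ratios between $\ell$ and
$\ell^2$. The conjecture of Lang and Waldschmidt predicts that the
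right-hand side of (\ref{eq:baker}) can be replaced by $B^{-\kappa}$ for
an absolute constant $\kappa$. If so, the argument around
(\ref{eq:twologs}) works as soon as $\lambda$ exceeds a fixed multiple of
$\ell$. Theorem \ref{thm:center} would then give
$N(t)=O((\log\log\log t)^3)$. None of the theorems above depends on this
conjecture.

\section{Application to Distinct Entries}
\label{sec:app}

\begin{proof}[Proof of Corollary \ref{cor:distinct}]
Consider the pairs $(n,m)$ with $8\le n\le R$ and $n/4\le m\le n/2$.
Their number is at least a positive constant times $R^2$. Each of them
lies in $\cS(t)$ for some $t$ with $247=A(8,2)\le t\le R!$, and it has
ratio at most $4$. We have $(\log\log t)^4\ge 4$ for these $t$. So
Theorem \ref{thm:center} applies with $\Lambda=4$. It shows that a single
value $t$ accounts for $O((\log\log\log R!)^3)=O((\log\log R)^3)$ of the
pairs, and the corollary follows.
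\end{proof}

\begin{thebibliography}{99}

\bibitem{AEH}
H.~L. Abbott, P.~Erd\H{o}s, and D.~Hanson,
\emph{On the number of times an integer occurs as a binomial coefficient},
Amer. Math. Monthly \textbf{81} (1974), 256--261.

\bibitem{BW}
A.~Baker and G.~W\"ustholz,
\emph{Logarithmic forms and group varieties},
J. Reine Angew. Math. \textbf{442} (1993), 19--62.

\bibitem{BMPT}
A.~Bazs\'o, I.~Mez\H{o}, \'A.~Pint\'er, and Sz.~Tengely,
\emph{Singmaster-type results for Stirling numbers and some related
diophantine equations}, arXiv:2311.06080.

\bibitem{CR}
L.~Carlitz and J.~Riordan,
\emph{Congruences for Eulerian numbers},
Duke Math. J. \textbf{20} (1953), 339--343.

\bibitem{Clark}
L.~Clark,
\emph{Multiplicities of integer arrays},
Integers \textbf{10} (2010), A14, 187--199.

\bibitem{Habegger}
P.~Habegger,
\emph{Diophantine approximations on definable sets},
Selecta Math. (N.S.) \textbf{24} (2018), 1633--1675.

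\bibitem{Kane}
D.~M. Kane,
\emph{Improved bounds on the number of ways of expressing $t$ as a
binomial coefficient}, Integers \textbf{7} (2007), A53.

\bibitem{LMN}
M.~Laurent, M.~Mignotte, and Y.~Nesterenko,
\emph{Formes lin\'eaires en deux logarithmes et d\'eterminants
d'interpolation}, J. Number Theory \textbf{55} (1995), 285--321.

\bibitem{Loxton}
J.~H. Loxton,
\emph{Some problems involving powers of integers},
Acta Arith. \textbf{46} (1986), 113--123.

\bibitem{MRSTT}
K.~Matom\"aki, M.~Radziwi\l\l, X.~Shao, T.~Tao, and J.~Ter\"av\"ainen,
\emph{Singmaster's conjecture in the interior of Pascal's triangle},
Q. J. Math. \textbf{73} (2022), 1137--1177.

\bibitem{MV}
H.~L. Montgomery and R.~C. Vaughan,
\emph{Multiplicative number theory I. Classical theory},
Cambridge University Press, 2007.

\bibitem{Petersen}
T.~K. Petersen,
\emph{Eulerian numbers}, Birkh\"auser, 2015.

\bibitem{Singmaster}
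D.~Singmaster,
\emph{How often does an integer occur as a binomial coefficient?},
Amer. Math. Monthly \textbf{78} (1971), 385--386.

\bibitem{Waldschmidt}
M.~Waldschmidt,
\emph{Transcendance et exponentielles en plusieurs variables},
Invent. Math. \textbf{63} (1981), 97--127.

\bibitem{Wilkie}
A.~J. Wilkie,
\emph{Rational points on definable sets},
O-minimality and Diophantine geometry, London Math. Soc. Lecture Note
Ser., vol. 421, Cambridge University Press, 2015, pp.~41--65.

\end{thebibliography}

\end{document}
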